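\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Exs}[Lemma]{Examples}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}{\noindent{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}
\newenvironment{Proofof}[1]{\noindent{\sc Proof of #1.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{{\mathbb N}_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Cs}{\mathrm{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bu}{\mathbf u}
\newcommand{\ol}{\overline}

\title{Big projective modules over rings of stable rank one}
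\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which monoids occur as the monoid $V^*(R)$ of isomorphism classes of countably generated projective modules over a ring $R$ of stable rank one. They are the monoids of increasing chains in an ordered monoid with an additive auxiliary relation and a cancellable unit, and each of them is realized by an algebra over any given field. We deduce the range of the Cuntz semigroup on the class of all rings, unital or not. In particular, every abstract Cuntz semigroup is the Cuntz semigroup of a ring. We also show that the countably generated projective right modules and left modules that are not generators can be prescribed independently, while all finitely generated projective modules stay free.
\end{abstract}

Every projective module is a direct sum of countably generated ones \cite{Kap}. The direct sum behavior of the projective right modules over a ring $R$ is therefore governed by two commutative monoids. One is the monoid $V(R)$ of isomorphism classes of finitely generated projective modules. The other is the monoid $V^*(R)$ of isomorphism classes of countably generated ones.

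The range of $V(R)$ has been known since the work of Bergman and Dicks \cite{B2,BD}: every reduced commutative monoid with an order unit occurs. For $V^*(R)$ the realization problem has been studied in special classes. Over a hereditary ring $V^*(R)$ is determined by $V(R)$, in a way made precise by Nazemian and Smertnig \cite{NS}. Herbera and P\v r\'\i hoda \cite{HP}, extending a theorem of Facchini and Herbera \cite{FH} on $V(R)$, proved that noetherian semilocal rings give exactly the solution sets in $(\No\cup\{\infty\})^k$ of systems of linear equations and congruences. In \cite{HP2} they realized systems of inequalities by semilocal rings that are not noetherian.

A general invariant was introduced by Antoine, Ara, Bosa, Perera and Vilalta \cite{AABPV}. Their \emph{Cuntz semigroup} $\Cs(R)$ is an ordered quotient of $V^*(R)$, defined for every ring. They left open whether it satisfies the axioms of an abstract Cuntz semigroup, as its namesake for $C^*$-algebras does. The two monoids coincide when $R$ has stable rank one. This class contains all semilocal rings and all unit-regular rings, and its Cuntz semigroups are the subject of \cite{APQ}.

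In this paper we solve the realization problem for $V^*(R)$ over rings of stable rank one, and for $\Cs(R)$ over arbitrary rings. Let $W$ be a positively ordered monoid with an additive relation $\prec$ that is stronger than the order. The sequences $a_1\prec a_2\prec\cdots$, taken up to mutual cofinality, form an ordered monoid $\Ch(W)$, which we call a \emph{chain monoid}. The precise definitions are in \S\ref{monoids}. We prove the following.
\begin{itemize}
\item The monoids $V^*(R)$, for $R$ of stable rank one, are exactly the chain monoids $\Ch(W)$ in which $W$ has a cancellable unit (Theorem~\ref{main}).
\item The Cuntz semigroups of rings, not necessarily unital, are exactly the chain monoids (Corollary~\ref{range}). They include all abstract Cuntz semigroups, and also monoids that violate the axioms (Examples~\ref{examples}).
\item Any two chain monoids occur as the monoids of countably generated projective right modules and left modules that are not generators, over one algebra of stable rank one (Theorem~\ref{twosided}).
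\end{itemize}
Projective modules are direct limits of matrices, and the chain structure comes from this. The theorems say that it is the only constraint, apart from those due to the module $R$ itself.

The proof has a ring theoretical part and a monoid theoretical part. In the first we show that every partially ordered abelian group with an order unit is $K_0$ of a hereditary algebra $B$ of stable rank one. We then build an algebra $R$ that maps onto $B$ with kernel in the Jacobson radical, and over which only prescribed projective $B$-modules lift. It is a universal localization of an algebra generated by generic matrices $x,y$ with $yx=0$. The prototype is the example of Gerasimov and Sakhaev \cite{GS}, whose projective modules were computed in \cite{DPP}. The main point is that the localization creates no new zero products, as measured in $K_0(B)$. In the second part we show that every chain monoid can be presented inside an ordered group, however badly cancellation fails in it.

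The paper is organized as follows. In \S\ref{monoids} we introduce chain monoids and relate them to projective modules. In \S\ref{srone} we specialize to stable rank one and state the main theorem. Sections \ref{localization}, \ref{hereditary} and \ref{construction} contain the ring constructions. In \S\ref{groups} we turn to monoids and finish the proof, and \S\ref{final} contains consequences and examples.

\bigskip

Rings are nonzero and have $1$, except in Remark~\ref{nonunital} and Corollary~\ref{range}. Modules are right modules unless we say otherwise, and matrices act on columns. Hereditary means left and right hereditary. We write $\N=\{1,2,\dots\}$ and $\No=\N\cup\{0\}$, and $F$ is an arbitrary field.

A homomorphism has \emph{finite rank} if it factors through a finitely generated free module. Every finite subset of a projective module is fixed pointwise by an endomorphism of finite rank. We shall use that $1+\iota\pi$ is invertible if and only if $1+\pi\iota$ is.

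\section{Monoids of projective modules}\label{monoids}

\subsection{Chain monoids}

\begin{Def}\label{approx}
An \emph{approximation monoid} is a commutative monoid $W$ with a preorder $\le$, compatible with the addition and having $0$ as a least element, and with a relation $\prec$ such that
\begin{itemize}
\item[(A1)] $a\prec b$ implies $a\le b$;
\item[(A2)] $a'\le a\prec b\le b'$ implies $a'\prec b'$;
\item[(A3)] $0\prec 0$, and $a\prec b$, $a'\prec b'$ imply $a+a'\prec b+b'$.
\end{itemize}
A \emph{chain} is a sequence $a_1\prec a_2\prec\cdots$ in $W$. We set $(a_n)\le(b_n)$ if every $a_n$ lies below some $b_m$. Identifying chains that lie below each other, and adding termwise, we get a partially ordered monoid $\Ch(W)$. An ordered monoid isomorphic to one of this form is a \emph{chain monoid}.
\end{Def}

Thus $\prec$ is an additive auxiliary relation, as in \cite{APT}, but no interpolation property is required. We write $a\equiv b$ if $a\le b\le a$. The class of a chain is determined by the set of elements that lie below one of its terms. By a diagonal argument, an increasing sequence in $\Ch(W)$ has a supremum, which corresponds to the union of these sets.

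\begin{Def}\label{unit}
An element $u$ of an approximation monoid is \emph{cancellable} if
\begin{itemize}
\item[(U1)] $u\prec u$;
\item[(U2)] $a+u\prec b+u$ implies $a\prec b$;
\item[(U3)] $u\le a$ implies $a\equiv a'+u$ for some $a'$.
\end{itemize}
It is a \emph{cancellable unit} if, in addition, every element lies below a multiple of $u$. The class of the constant chain is also denoted by $u$.
\end{Def}

The element $0$ is always cancellable. If $u$ is cancellable and $mu\le a$, then $a\equiv a'+mu$ for some $a'$, by induction on $m$.

\begin{Def}\label{group}
An \emph{approximation group} is a partially ordered abelian group $G$ with a relation $\prec$ satisfying (A1)--(A3). A \emph{unit} of $G$ is an order unit $u\ne0$ such that $u\prec u$ and $-u\prec-u$. The \emph{opposite relation} is defined by
\[g\prec^\circ h\iff -h\prec -g .\]
\end{Def}

The positive cone $G^+$ is an approximation monoid, and a unit of $G$ is a cancellable unit of $G^+$. The opposite relation gives another approximation group, with the same order and the same units.

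We recall the abstract Cuntz semigroups of \cite{CEI}. In a positively ordered monoid, write $a\ll b$ if every increasing sequence with a supremum above $b$ has a term above $a$. The monoid is an \emph{abstract Cuntz semigroup} if increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and both $\ll$ and suprema are additive. Such a monoid $S$ is a chain monoid, since taking suprema gives $\Ch(S,\le,\ll)\cong S$.

\subsection{The Cuntz semigroup}

For projective $R$-modules, write $P\precsim Q$ if every finite subset of $P$ is fixed pointwise by an endomorphism of $P$ that factors through $Q$. The Cuntz semigroup $\Cs(R)$ is the ordered monoid obtained from $(V^*(R),\precsim)$ by identifying classes that lie below each other \cite{AABPV}.

For finite rectangular matrices over $R$, write $x\le y$ if $x=rys$ for some matrices $r,s$. Write $x\prec y$ if there are matrices $z,b,c$ such that
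\[x\le z\qquad\mbox{and}\qquad z=cybz .\]
With the diagonal sum, the classes of matrices modulo $\equiv$ form an approximation monoid $\Mat(R)$. The next result is a form of \cite[Theorem~A]{AABPV}. We include the proof because we need the explicit correspondence.

\begin{Prop}\label{cuntz}
Let $P$ be a countably generated projective module. The matrices that factor through $P$ are those lying below some term of a chain in $\Mat(R)$. This defines an isomorphism of ordered monoids $\Cs(R)\cong\Ch(\Mat(R))$ that sends $\langle R\rangle$ to $1$.
\end{Prop}

\begin{Proof}
Write $P=ER^{(\omega)}$ with $E$ a column finite idempotent matrix. Choose $k_1<k_2<\cdots$ so that the first $k_n$ columns of $E$ vanish below row $k_{n+1}$. Let $x_n$ be the upper left $k_{n+1}\times k_n$ corner of $E$. Deleting zero rows from $x_{n+1}x_n$ gives $x_n$, so $x_n\prec x_{n+1}$. Each $x_n$ factors through $P$, and each map from a finitely generated free module to $P$ factors through some $x_n$. This proves the first statement.

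The assignment is additive, because $x+x'\le x\oplus x'$ for matrices of the same size. It clearly preserves the order. To see that it reflects the order, suppose that every matrix factoring through $P$ factors through $Q$. Let $\theta=\iota\pi$, with $\iota\colon R^m\to P$, fix a given finite subset of $P$. Then $\theta^2=\iota(\pi\iota)\pi$ fixes that subset and factors through $Q$.

Finally, every chain is equivalent to a chain $(z_n)$ with $z_n=c_nz_{n+1}b_nz_n$. Set $f_n=b_nz_n$, and let $P$ be the direct limit of the free modules connected by the $f_n$. We have
\[z_n=c_nz_{n+1}f_n,\qquad f_n=(b_nc_nc_{n+1}z_{n+2})f_{n+1}f_n .\]
Whitehead's criterion says that such a limit is projective if each $f_n$ is a left multiple of $f_{n+1}f_n$ (\cite[Theorem~1.9]{Wh}, see also \cite[\S1]{HP3}). So $P$ is projective. For fixed $n$ the maps $c_n\cdots c_{m-1}z_m$, $m\ge n$, are compatible, and hence $z_n$ factors through $P$. Conversely, a matrix that factors through $P$ factors through some $f_n$, and so lies below $z_n$.
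\end{Proof}

\begin{Rem}\label{nonunital}{\rm
For a ring $I$ possibly without unit, $V^*(I)$ and $\Cs(I)$ are formed from the countably generated projective modules $P$ over the unitization of $I$ that satisfy $P=PI$. These modules are given by column finite idempotent matrices with entries in $I$, and the maps between them also have entries in $I$. So the unitization may be replaced by any unital ring $R$ that contains $I$ as an ideal. By Proposition~\ref{cuntz}, $\Cs(I)$ is the chain monoid of the part of $\Mat(R)$ formed by the matrices with entries in $I$.}
\end{Rem}

\section{Rings of stable rank one}\label{srone}

A ring $R$ has \emph{stable rank one} if, whenever $Ra+Rb=R$, there exists $t\in R$ such that $a+tb$ is invertible. The condition is left-right symmetric and passes to matrix rings \cite{Va}. It holds for $R$ as soon as it holds modulo an ideal contained in $J(R)$.

The first proposition is the algebraic form of a theorem on Hilbert modules due to Coward, Elliott and Ivanescu \cite{CEI}; see \cite{APQ} for the setting of rings. We claim no novelty for it.

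\begin{Prop}\label{iso}
Let $R$ have stable rank one, and let $P,Q$ be countably generated projective modules. Then $P\precsim Q$ if and only if $P$ is isomorphic to a pure submodule of $Q$. If $P\precsim Q\precsim P$, then $P\cong Q$. Hence $V^*(R)=\Cs(R)$.
\end{Prop}

\begin{Proof}
Call two tuples $x\in P^n$, $y\in Q^n$ \emph{equivalent} if some homomorphism $P\to Q$ sends $x$ to $y$ and some homomorphism $Q\to P$ sends $y$ to $x$. Then $P\precsim Q$ means that every tuple in $P$ is equivalent to a tuple in $Q$.

We claim that equivalent tuples $x,y\in Q^n$ are conjugate under an automorphism of $Q$. Let $\alpha x=y$ and $\beta y=x$. Replacing $\alpha$ by $1+(\alpha-1)\theta$, where $\theta$ has finite rank and fixes $x$, we may assume $\alpha=1+\iota\pi$ with $\iota\colon R^m\to Q$. Put $\rho=1-\beta\alpha$ and $a=1+\pi\iota\in M_m(R)$. Then $\rho x=0$ and
\[(1-\pi\beta\iota)a-\pi\rho\iota=1 .\]
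So $a+t\pi\rho\iota$ is invertible for some $t\in M_m(R)$. It follows that $1+\iota(\pi+t\pi\rho)$ is an automorphism, and it sends $x$ to $y$.

Suppose that $P\precsim Q$, that $x\in P^n$ and $y\in Q^n$ are equivalent, and that $x'$ extends $x$. Choose a tuple in $Q$ equivalent to $x'$. By the claim, an automorphism moves it to a tuple that extends $y$. Running through a generating sequence of $P$, we obtain a locally split map $P\to Q$. If also $Q\precsim P$, we alternate the two sides and obtain an isomorphism. Finally, a monomorphism of projective modules is pure if and only if it is locally split.
\end{Proof}

From now on $V^*(R)$ is ordered by pure embeddings when $R$ has stable rank one.

\begin{Prop}\label{necessary}
If $R$ has stable rank one, then the $1\times1$ matrix $1$ is a cancellable unit of $\Mat(R)$.
\end{Prop}

\begin{Proof}
Clearly $1\prec1$, and every matrix lies below an identity matrix.

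For (U3), let $1=rxs$ and put $e=xsr$, $x'=(1-e)x$. Then $x=x'+(xs)(rx)\le x'\oplus1$, and
\[\begin{pmatrix}1-e\\ r\end{pmatrix}x\begin{pmatrix}1-srx& s\end{pmatrix}=x'\oplus 1 .\]

For (U2), let $x\oplus1\prec y\oplus1$. Writing out the definition in blocks, we find a matrix $\eta$, a column $\xi$, and matrices $r_i,b_i,c_i$ such that
\[r_1\eta=x,\qquad r_2\eta=0,\qquad r_2\xi=1,\]
and such that $w=c_1yb_1+c_2b_2$ satisfies $w\eta=\eta$ and $w\xi=\xi$. Here $b_2$ is a row and $c_2$ is a column. Since $1=r_2c_1yb_1\xi+r_2c_2b_2\xi$, there is a row $\rho$ such that $b_2\xi+\rho yb_1\xi$ is invertible.

We make three changes, none of which alters $w$. First replace $b_2$ by $b_2+\rho yb_1$ and $c_1$ by $c_1-c_2\rho$. Next rescale $b_2$ and $c_2$ so that $b_2\xi=1$. Then replace $b_1$ by $b_1-b_1\xi b_2$ and $c_2$ by $c_2+c_1yb_1\xi$. Now $b_1\xi=0$, so $c_2=w\xi=\xi$. Therefore
\[\eta=(1-\xi r_2)w\eta=(1-\xi r_2)c_1\,y\,b_1\eta .\]
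As $x\le\eta$, this shows that $x\prec y$.
\end{Proof}

We can now state the main result. Isomorphisms are required to preserve the order and the distinguished element.

\begin{Th}\label{main}
Let $S$ be a partially ordered commutative monoid, and let $0\ne u\in S$. The following statements are equivalent:
\begin{itemize}
\item[(1)] $(S,u)\cong(\Ch(W),u)$ for an approximation monoid $W$ with a cancellable unit $u$.
\item[(2)] $(S,u)\cong(\Ch(G^+),u)$ for an approximation group $G$ with a unit $u$.
\item[(3)] For every field $F$ there is an $F$-algebra $R$ of stable rank one such that $(S,u)\cong(V^*(R),\langle R\rangle)$.
\item[(4)] There is a ring $R$ of stable rank one such that $(S,u)\cong(V^*(R),\langle R\rangle)$.
\end{itemize}
\end{Th}

The proof is completed in \S\ref{groups}.

\section{Universal localization}\label{localization}

Let $\Sigma$ be a set of square matrices over a ring $A$, and let $A\to A_\Sigma$ be the universal homomorphism that makes them invertible. It is an epimorphism of rings. The $A_\Sigma$-modules are the $A$-modules $Y$ such that $\Hom_A(\sigma,Y)$ is bijective for all $\sigma\in\Sigma$. We recall Cramer's rule \cite[Chapter~4]{Sch}.

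\begin{Lemma}\label{cramer}
Every matrix over $A_\Sigma$ has the form $f\sigma^{-1}g$, where $f,\sigma,g$ are matrices over $A$ and $\sigma$ is a square matrix that is invertible over $A_\Sigma$.
\end{Lemma}

Over $A_\Sigma$, the matrix $\left(\begin{smallmatrix}\sigma&g\\ f&0\end{smallmatrix}\right)$ is equivalent to $1\oplus f\sigma^{-1}g$, with $1$ an identity matrix. So every finitely presented $A_\Sigma$-module is induced from a finitely presented $A$-module. Also, inverting an element of $A_\Sigma$ amounts to inverting a square matrix over $A$.

In place of the criteria of Gerasimov and Malcolmson \cite{Mal} for an element of $A_\Sigma$ to vanish, we shall use the familiar construction of the localization of a module. Let $\sigma\colon A^m\to A^m$ be in $\Sigma$. Consider two operations on an $A$-module $Y$.
\begin{itemize}
\item[(I)] Given $\beta\colon A^m\to Y$ that does not factor through $\sigma$, pass from $Y$ to the cokernel of $(\beta,-\sigma)\colon A^m\to Y\oplus A^m$.
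\item[(II)] Given a nonzero map $\beta\colon\coker\sigma\to Y$, pass from $Y$ to $\coker\beta$.
\end{itemize}

\begin{Lemma}\label{steps}
The map $Y\to Y\otimes_AA_\Sigma$ is the composite of a continuous well-ordered sequence of operations of types (I) and (II).
\end{Lemma}

\begin{Proof}
Neither operation changes $Y\otimes_AA_\Sigma$. Perform countably many rounds. In each round treat, one at a time, all pairs $(\sigma,\beta)$ available at its start, skipping those that no longer need it. Since $A^m$ and $\coker\sigma$ are finitely presented, $\Hom_A(\sigma,Y_\infty)$ is bijective for the limit $Y_\infty$ and every $\sigma\in\Sigma$. So $Y_\infty$ is an $A_\Sigma$-module, and $Y_\infty\cong Y_\infty\otimes_AA_\Sigma\cong Y\otimes_AA_\Sigma$.
\end{Proof}

\section{Hereditary algebras of stable rank one}\label{hereditary}

Throughout this section $G$ is a partially ordered abelian group with an order unit $u\ne0$. Our aim is the following result.

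\begin{Th}\label{base}
There is a hereditary $F$-algebra $B$ of stable rank one such that $(V(B),\langle B\rangle)\cong(G^+,u)$.
\end{Th}

For an $F$-algebra $A$ and a set $X$, let $A\langle X\rangle$ be the coproduct over $F$ of $A$ and the free algebra on $X$. We use three known facts.
\begin{itemize}
\item[(a)] There is a hereditary $F$-algebra $B_0$ with $(V(B_0),\langle B_0\rangle)\cong(G^+,u)$; see \cite[\S6]{B2} and \cite[p.~315]{BD}.
\item[(b)] If $A$ is hereditary, then so is $A\langle X\rangle$, and $V(A)\to V(A\langle X\rangle)$ is an isomorphism \cite[\S2]{B1}.
\item[(c)] A universal localization of a hereditary ring is hereditary \cite[Theorem~5.3]{BD}.
\end{itemize}

\begin{Lemma}\label{generic}
Let $A$ be a hereditary $F$-algebra, and let $a,b\in A$ satisfy $Aa+Ab=A$ and $aA\ne A$. Put $A'=A\langle t\rangle$ and $\sigma=a+tb$. Then $\sigma$ has zero right annihilator, $T=A'/\sigma A'$ is nonzero, and every proper submodule of $T$ is projective.
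\end{Lemma}

\begin{Proof}
Grade $A'$ by the degree in $t$, so that the component of degree $n$ is $A^{\otimes(n+1)}$. For $c\in A$ and $w\in A'$, the equality $ctw=0$ forces $c=0$ or $w=0$.

Write $pa+qb=1$. Suppose $\sigma w=0$, where $w$ has nonzero top component $w_n$. Then $bw_n=0$ and $aw_n=-tbw_{n-1}$. Hence $w_n=paw_n=-ptbw_{n-1}$, and so $(ap-1)tbw_{n-1}=0$. As $ap\ne1$, we get $bw_{n-1}=0$. Thus $w_n=0$, a contradiction.

Let $Z$ be the $A$-module with generators $g,h$ and the relation $ga+hb=0$. It is projective because $Aa+Ab=A$, and $g\ne0$ because $aA\ne A$. Write $Z=Fg\oplus Z'$ as a vector space, and define projective $A$-modules
\[T_0=Z,\qquad T_1=Z'\otimes_FA,\qquad T_{n+1}=T_n\otimes_FA\quad(n\ge1).\]
Make $\bigoplus_nT_n$ an $A'$-module by setting $gt=h$, and $zt=z\otimes1$ for $z\in Z'$ and for $z\in T_n$, $n\ge1$. A homomorphism from it to an $A'$-module $Y$ is the same as an $A$-linear map $\varphi\colon Z\to Y$ with $\varphi(g)t=\varphi(h)$. This is the same as an element of $Y$ killed by $\sigma$. So $T\cong\bigoplus_nT_n$, with generator $g$.

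Let $X$ be a proper submodule of $T$, so that $g\notin X$. Let $X_n=X\cap(T_0\oplus\cdots\oplus T_n)$, and let $L_n$ be the projection of $X_n$ to $T_n$. The action of $t$ induces an $A$-linear map $L_n\otimes_FA\to T_{n+1}$ with image in $L_{n+1}$. This map is a split monomorphism. That is clear for $n\ge1$, and for $n=0$ it holds because $L_0\cap Fg=0$. So we can write
\[L_0=N_0,\qquad L_{n+1}=(L_n\otimes_FA)\oplus N_{n+1}.\]
Each $N_n$ is a projective $A$-module, since $A$ is hereditary. Lift the inclusions $N_n\to L_n$ to $A$-linear maps $N_n\to X_n$. They induce a map $\bigoplus_nN_n\otimes_AA'\to X$. Give $N_k\otimes_FA^{\otimes j}$ the degree $k+j$. By induction on $n$, the part of degree $n$ is sent into $X_n$, and bijectively onto $X_n/X_{n-1}=L_n$. Hence the map is an isomorphism, and $X$ is projective.
\end{Proof}

The next argument is in the spirit of Schofield's work on localizations of hereditary rings \cite{Sch,Sch2}.

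\begin{Lemma}\label{sameV}
Let $A$ be a hereditary ring with $V(A)\cong G^+$. Let $\sigma\in A$ have zero right annihilator. Assume that $T=A/\sigma A$ is nonzero and that all its proper submodules are projective. Then $V(A)\to V(A_\sigma)$ is an isomorphism.
\end{Lemma}

\begin{Proof}
The ring $A$ is coherent. The class in $V(A)=G^+$ extends to an additive function $\chi$ from finitely presented modules to $G$, and $\chi(T)=0$.

The module $T$ has no nonzero projective quotient. Otherwise the kernel would be a proper submodule, so $T$ would be projective, and $\chi(T)=0$ would give $T=0$. It follows that $\Hom(T,P)=0$ for projective $P$, and that a nonzero endomorphism of $T$ is onto. The kernel of such an endomorphism is finitely generated and projective with $\chi=0$, so it vanishes. Thus the endomorphisms of $T$ form a division ring.

Let $P$ be a finitely generated projective module. Apply Lemma~\ref{steps} to $P\to P_\sigma=P\otimes_AA_\sigma$. An operation of type (I) gives a nonsplit exact sequence $0\to Y\to Y'\to T\to0$. If $\Hom(T,Y)=0$ then $\Hom(T,Y')=0$, because a map $T\to Y'$ not landing in $Y$ would split the sequence. So operations of type (II) never occur, and $P\subseteq P_\sigma$.

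Say that a module is \emph{$T$-filtered} if it has a finite filtration with all factors isomorphic to $T$. We claim that every finite subset of $P_\sigma$ lies in a submodule $C\supseteq P$ with $C/P$ a $T$-filtered module. This follows by induction along the sequence of operations. Indeed, $Y'=Y+yA$ with $Y\cap yA=y\sigma A$. If $C\subseteq Y$ is as claimed and contains $y\sigma$, then $(C+yA)/C\cong T$.

Consequently, a finitely generated submodule $X$ of $P_\sigma$ or of $P_\sigma/P$ has a finite filtration whose factors are finitely generated submodules of $P$ or of $T$. Each factor is projective or isomorphic to $T$. Hence $\chi(X)\ge0$. Moreover, $T\otimes_AA_\sigma=0=\mathrm{Tor}_1^A(T,A_\sigma)$, so $X\otimes_AA_\sigma$ is induced from the direct sum of the projective factors.

We prove surjectivity. Let $Q$ be a direct summand of $A_\sigma^q$. By Lemma~\ref{cramer}, $Q=C\otimes_AA_\sigma$ with $C$ finitely presented. Let $X$ be the image of $C$ in $Q$. The composite $C\otimes_AA_\sigma\to X\otimes_AA_\sigma\to Q$ is bijective and its first map is onto. So $Q\cong X\otimes_AA_\sigma$, which is induced from a finitely generated projective module.

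We prove injectivity. Suppose $P_\sigma\cong P'_\sigma$, and identify these modules. Choose $C\supseteq P+P'$ with $C/P$ a $T$-filtered module. Then
\[\chi(P)=\chi(C)=\chi(P')+\chi(C/P')\ge\chi(P').\]
By symmetry $\chi(P)=\chi(P')$, that is, $P\cong P'$.
\end{Proof}

\begin{Proofof}{Theorem~\ref{base}}
We build a continuous well-ordered direct system of algebras, starting with $B_0$. Each step passes from an algebra $A$ to $A\langle t\rangle_{a+tb}$, for a pair $a,b$ as in Lemma~\ref{generic}.

Every term is a universal localization of an algebra $B_0\langle X\rangle$. This follows by induction, since adjoining variables commutes with localization, and by Lemma~\ref{cramer}. So every term is hereditary, by (b) and (c). By (b), Lemma~\ref{generic} and Lemma~\ref{sameV}, no step changes $V$. The functor $V$ also commutes with direct limits.

Perform countably many rounds, treating in each round all pairs with $Aa+Ab=A$ that exist at its start. A pair with $aA=A$ needs no treatment: $a$ is then invertible, because $V(A)$ is cancellative. The limit $B$ has stable rank one.
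\end{Proofof}

\section{Rings with prescribed $V^*(R)$}\label{construction}

\begin{Th}\label{realization}
Let $G$ be an approximation group with a unit $u$. There is an $F$-algebra $R$ of stable rank one with isomorphisms of ordered monoids
\[V^*(R_R)\cong\Ch(G^+,\prec),\qquad V^*({}_RR)\cong\Ch(G^+,\prec^\circ),\]
both sending $\langle R\rangle$ to $u$.
\end{Th}

Fix $B$ as in Theorem~\ref{base}. We write $[Q]\in G^+$ for the class of a finitely generated projective $B$-module $Q$.

Consider all triples $\lambda=(a,b,N)$ with $N\in\N$ and $0\le a\prec b\le Nu$. For each of them, decompose $B^N$ into three summands of classes $a$, $b-a$ and $Nu-b$. Let $e_\lambda$ and $f_\lambda$ be the projections onto the first and the third.

Let $A_0$ be a free $F$-algebra that maps onto $B$. Let $A_\infty$ be obtained from $A_0$ by adjoining, for each $\lambda$, the entries of two $N\times N$ matrices $x_\lambda,y_\lambda$, subject only to
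\[y_\lambda x_\lambda=0 .\]
Extend $A_0\to B$ by $x_\lambda\mapsto e_\lambda$ and $y_\lambda\mapsto f_\lambda$. Let $\Sigma$ be the set of all square matrices over $A_\infty$ that become invertible over $B$, and define
\[R=(A_\infty)_\Sigma .\]

The induced map $R\to B$ is onto. Suppose that $r=f\sigma^{-1}g\in R$ becomes invertible in $B$. Then $\left(\begin{smallmatrix}\sigma&g\\ f&0\end{smallmatrix}\right)$ belongs to $\Sigma$, so $r$ is invertible. Hence the kernel of $R\to B$ is contained in $J(R)$, and $R$ has stable rank one.

The following notion keeps track of the zero products. Let $A$ be an algebra with a homomorphism to $B$, and write a bar for the functor $-\otimes_AB$. Let $f\colon C\to Y$ be $A$-linear, with $C$ finitely generated and $\ol Y$ projective. Then $\im\ol f$ is finitely generated and projective.

\begin{Def}\label{admissible}
The map $f$ is \emph{admissible} if
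\[[\im\ol f]\prec^\circ[Q]\]
for every finitely generated projective $B$-module $Q$ that maps onto $\ol C$. The algebra $A$ is \emph{admissible} if every map from a finitely presented module to a finitely generated free module is admissible.
\end{Def}

If $A$ is admissible, then so is every map $f\colon C\to A^q$ with $C$ only finitely generated. To see this, write $C=A^N/K$ and lift a surjection $Q\to\ol C$ to $B^N$. There is a finitely generated $K_0\subseteq K$ such that $Q$ maps onto $\ol{A^N/K_0}$. The map $A^N/K_0\to A^q$ has the same image over $B$ as $f$.

We need Bergman's theorem on coproducts \cite[Proposition~2.1 and Theorem~2.2]{B1}, in the following form.

\begin{Th}\label{bergman}
Let $\Lambda$ be the coproduct of two $F$-algebras $\Lambda_1,\Lambda_2$ over a common subalgebra $F\times\cdots\times F$. Then $\Lambda$ is projective as a right $\Lambda_i$-module. Every submodule $C$ of a projective $\Lambda$-module is isomorphic to $(C_1\otimes_{\Lambda_1}\Lambda)\oplus(C_2\otimes_{\Lambda_2}\Lambda)$, where $C_i$ is a $\Lambda_i$-module that embeds in $C$.
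\end{Th}

\begin{Lemma}\label{adjoin}
The algebra $A_\infty$ is admissible.
\end{Lemma}

\begin{Proof}
To check admissibility of a map $C\to A^q$, we may replace $C$ by its image. Over $A_0$ this image is free \cite{Cohn}, of rank $k$ say. Then $[\im\ol f]\le ku\prec^\circ ku\le[Q]$. So $A_0$ is admissible.

Admissibility passes to direct limits of algebras. It therefore suffices to show that if $A$ is admissible, then so is the algebra $A'$ obtained by adjoining one pair $x=x_\lambda$, $y=y_\lambda$, where $\lambda=(a,b,N)$.

Let $\Lambda_2$ be the five-dimensional algebra spanned by orthogonal idempotents $\varepsilon_1,\varepsilon_2,\varepsilon_3$ and by elements $x=\varepsilon_2x\varepsilon_1$, $y=\varepsilon_3y\varepsilon_2$ with $yx=0$. Let $\Lambda_1=M_3(M_N(A))$, with the $\varepsilon_i$ as its diagonal idempotents. By the universal properties, $M_{3N}(A')$ is the coproduct of $\Lambda_1$ and $\Lambda_2$ over $F^3$.

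The algebra $\Lambda_2$ is serial. A submodule of a projective $\Lambda_2$-module is a direct sum of copies of the $\varepsilon_i\Lambda_2$ and of $\varepsilon_2\Lambda_2/x\Lambda_2$. Every map from the last module to a projective module factors through $y$. By Theorem~\ref{bergman} and Morita equivalence we obtain the following.
\begin{itemize}
\item $A'$ is a projective right $A$-module, and every map $\coker x\to A'^q$ factors through $y\colon\coker x\to A'^N$.
\item Every finitely generated submodule of $A'^q$ has the form $C=(C_0\otimes_AA')\oplus C_1$. Here $C_0$ is an $A$-module, and $C_1$ is a finite direct sum of copies of $A'^N$ and of $\coker x$.
\end{itemize}
The module $C_0$ is finitely generated, because $x,y\mapsto0$ retracts $A'$ onto $A$.

Let $f\colon C\to A'^q$ be the inclusion. Its restriction to $C_0$ factors through an $A$-linear map $f_0\colon C_0\to A^{q_0}$. Its restriction to $C_1$ factors through a direct sum $f_1$ of identity maps and copies of $y$. So $\im\ol f$ is a projective quotient of $\im\ol f_0\oplus\im\ol f_1$.

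The module $\ol{\coker x}=\coker e_\lambda$ is projective of class $Nu-a$, while $[\im f_\lambda]=Nu-b$. Since $a-Nu\prec b-Nu$, we have $Nu-b\prec^\circ Nu-a$. Hence $\ol C_1$ is projective and $[\im\ol f_1]\prec^\circ[\ol C_1]$. If $Q$ maps onto $\ol C$, then $Q\cong Q_0\oplus\ol C_1$, where $Q_0$ maps onto $\ol C_0$. Therefore
\[[\im\ol f]\le[\im\ol f_0]+[\im\ol f_1]\prec^\circ[Q_0]+[\ol C_1]=[Q].\]
\end{Proof}

The next lemma is the key step.

\begin{Lemma}\label{invariance}
The algebra $R$ is admissible.
\end{Lemma}

\begin{Proof}
Write $A=A_\infty$. Call an $A$-module $Y$ \emph{good} if $\ol Y$ is projective and, for every $q$, every map from a finitely presented module to $Y\oplus A^q$ is admissible. By Lemma~\ref{adjoin}, finitely generated free modules are good.

The operations (I) and (II) do not change $\ol Y$. So goodness is preserved at the limit stages of a sequence of such operations. We show that it is also preserved when $Y'$ is obtained from $Y$ by one operation. We may absorb $A^q$ into $Y$. Let $f\colon C\to Y'$, where $C$ is the cokernel of $X\colon A^p\to A^N$.

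\emph{Type (I).} Here $Y'$ is the cokernel of $j=(\beta,-\sigma)\colon A^m\to Y\oplus A^m$. Lift $f$ to $\tilde f\colon A^N\to Y\oplus A^m$, and write $\tilde fX=jh$ with $h\colon A^p\to A^m$. Let $C'$ be the cokernel of $(X,-h)\colon A^p\to A^N\oplus A^m$. The maps $\tilde f$ and $j$ induce $f'\colon C'\to Y\oplus A^m$, and we have a commutative diagram with exact rows
\[\begin{array}{ccccccc}
A^m&\longrightarrow&C'&\longrightarrow&C&\longrightarrow&0\\
\|&&\downarrow\rlap{$\scriptstyle f'$}&&\downarrow\rlap{$\scriptstyle f$}\\
A^m&\stackrel{j}{\longrightarrow}&Y\oplus A^m&\longrightarrow&Y'&\longrightarrow&0 .
\end{array}\]
Since $\ol\sigma$ is invertible, $\ol j$ has a left inverse. It splits both rows compatibly over $B$, so $\ol{f'}$ is isomorphic to $\ol f\oplus1_{B^m}$. If $Q$ maps onto $\ol C$, then $Q\oplus B^m$ maps onto $\ol{C'}$. As $f'$ is admissible,
\[[\im\ol f]+mu\prec^\circ[Q]+mu .\]
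Adding $-mu\prec^\circ-mu$, we see that $f$ is admissible.

\emph{Type (II).} Here $Y'$ is the cokernel of $\beta\colon T\to Y$, where $T=\coker\sigma$ and $\ol T=0$. Lift $f$ to $\tilde f\colon A^N\to Y$, and write $\tilde fX=\beta h$ with $h\colon A^p\to T$. The cokernel $C'$ of $(X,-h)\colon A^p\to A^N\oplus T$ is finitely presented. The maps $\tilde f$ and $\beta$ induce $f'\colon C'\to Y$, and $\ol{f'}$ is isomorphic to $\ol f$. So $f$ is admissible.

By Lemma~\ref{steps}, $R^q$ is a good $A$-module. By Lemma~\ref{cramer}, a finitely presented $R$-module has the form $C\otimes_AR$ with $C$ finitely presented over $A$. A map $C\otimes_AR\to R^q$ and its restriction $C\to R^q$ induce the same map over $B$, because $R\otimes_AB=B$. So the former is admissible.
\end{Proof}

\begin{Proofof}{Theorem~\ref{realization}}
Let $P$ be a countably generated projective $R$-module. Since $B$ is hereditary, $\ol P$ is a countable direct sum of finitely generated modules. Define
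\[\dim P=\{[Q]\mid Q\mbox{ is a finitely generated direct summand of }\ol P\}.\]
This is the set of elements of $G^+$ that lie below one of the finite partial sums. In particular it is upward directed, it has a countable cofinal subset, and it is additive in $P$.

\smallskip\noindent\textbf{Step 1.} \emph{$\dim P$ is the set of elements below the terms of a chain in $G^+$.}

It suffices to find, for $a\in\dim P$, an element $b\in\dim P$ with $a\prec b$. Write $P=ER^{(\omega)}$ with $E$ idempotent. Choose $\xi_1,\dots,\xi_p\in P$ whose images generate a summand of $\ol P$ of class $a$. They lie in some $R^N$. Put $C=R^N/\sum\xi_iR$. Then $\ol C$ is projective of class $Nu-a$, and $1-E$ induces a map $f\colon C\to R^q$ for some $q$.

We have $\im\ol f\cong B^N/K$, where $K=B^N\cap\ol P$. As $\im\ol f$ is projective, $K$ is a summand of $B^N$. It is then a summand of $B^{(\omega)}$, and hence of $\ol P$. So $b=[K]$ belongs to $\dim P$. Lemma~\ref{invariance} gives $Nu-b\prec^\circ Nu-a$, that is, $a\prec b$.

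\smallskip\noindent\textbf{Step 2.} \emph{Every chain $(a_n)$ in $G^+$ arises in this way.}

Choose triples $\lambda_n=(a_n,a_{n+1},N_n)$, and write $x_n,y_n,e_n,f_n$ for the corresponding matrices. The idempotents $1-f_n$ and $e_{n+1}$ both have class $a_{n+1}$. So there are matrices $b,c$ over $R$, and a matrix $j$ over $J(R)$, such that
\[1-y_n=cx_{n+1}b+j .\]
Multiplying by $x_n$ on the right, we get $x_n=(1-j)^{-1}cx_{n+1}bx_n$. Thus $(x_n)$ is a chain in $\Mat(R)$. Let $P$ be the direct limit constructed from it in the proof of Proposition~\ref{cuntz}. Then $\ol P$ is the module constructed from the chain $(e_n)$. An idempotent matrix over $B$ factors through $\ol P$ if and only if it lies below some $e_n$. Hence $\dim P$ is the set of elements below some $a_n$.

\smallskip\noindent\textbf{Step 3.} \emph{$P\precsim P'$ if and only if $\dim P\subseteq\dim P'$.}

The inclusion is equivalent to $\ol P\precsim\ol{P'}$, since every finite subset of $\ol P$ lies in a finitely generated summand. Clearly $P\precsim P'$ implies $\ol P\precsim\ol{P'}$. For the converse we use a lifting argument as in \cite{Pr}. Let $\iota\pi$, with $\iota\colon R^m\to P$, fix a given finite set $X\subseteq P$. There is an endomorphism $\varphi$ of $P$ that factors through $P'$ and satisfies $\ol\varphi\,\ol\iota=\ol\iota$. The matrix $\pi(\varphi-1)\iota$ has entries in $J(R)$, so $\psi=1+(\varphi-1)\iota\pi$ is invertible. As $\psi$ and $\varphi$ agree on $X$, the endomorphism $\psi^{-1}\varphi$ fixes $X$. It factors through $P'$.

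\smallskip
The three steps give $\Cs(R)\cong\Ch(G^+,\prec)$, with $\langle R\rangle\mapsto u$. Proposition~\ref{iso} identifies $\Cs(R)$ with $V^*(R_R)$.

For left modules, note that transposition turns $y_\lambda x_\lambda=0$ into a relation of the same form over the opposite algebra, with the roles of the two matrices exchanged. The assignment $(a,b,N)\mapsto(Nu-b,Nu-a,N)$ is a bijection from the triples for $\prec$ to the triples for $\prec^\circ$. So $R^{\rm op}$ is an algebra given by the same construction, applied to $B^{\rm op}$ and $\prec^\circ$.
\end{Proofof}

\section{From monoids to groups}\label{groups}

It remains to replace an approximation monoid by an approximation group. The group completion will not do, as it destroys all failures of cancellation. We use instead infinitely many copies of each element, arranged in levels, and we only allow inequalities that raise the level.

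\begin{Prop}\label{levels}
Let $W$ be an approximation monoid, and let $u\in W$ be cancellable. There exist an approximation group $G$, an element $\bu\in G^+$ with $\bu\prec\bu$ and $-\bu\prec-\bu$, and an isomorphism of ordered monoids $\Ch(W)\cong\Ch(G^+)$ that sends $u$ to $\bu$. Moreover:
\begin{itemize}
\item[(i)] If $u$ is a cancellable unit, then $\bu$ is an order unit of $G$.
\item[(ii)] If $u=0$, then $g\prec h$ implies $h\ge0$, and every sequence in $G$ with $g_{k+1}\prec g_k$ for all $k$ is eventually zero.
\end{itemize}
\end{Prop}

\begin{Proof}
Let $\tilde G$ be the free abelian group on a symbol $\bu$ and on symbols $[a,n]$, for $a\in W$ and $n\in\N$. We call $n$ the \emph{level} of $[a,n]$. The symbol $\bu$ has no level. Let $D$ be the submonoid generated by all symbols, and let $\nu\colon D\to W$ be given by $\nu(\bu)=u$ and $\nu[a,n]=a$.

A \emph{rule} is a pair $(\alpha,\beta)\in D\times D$ such that $\nu\alpha\le\nu\beta$ and every level occurring in $\alpha$ is smaller than every level occurring in $\beta$. Preorder $\tilde G$ by declaring $g\le h$ if $h-g$ is a finite sum of differences $\beta-\alpha$ of rules. Every element of $D$ is $\ge0$. Let $G$ be the quotient by the subgroup of elements with $0\le g\le0$. We work with representatives in $\tilde G$. Statement (i) holds because $([a,n],k\bu)$ is a rule whenever $a\le ku$.

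\smallskip\noindent\textbf{Step 1.} \emph{If $\alpha,\beta\in D$ and $\alpha\le\beta$, then $c\prec\nu\alpha$ implies $c\prec\nu\beta$.}

Write $\beta-\alpha=\sum_{i=1}^k(\beta_i-\alpha_i)$ with rules $(\alpha_i,\beta_i)$. Let $\ell_i$ be the largest level in $\alpha_i$, or $0$ if there is none. Arrange that $\ell_1\le\cdots\le\ell_k$. For a large $m$, put
\[\delta_j=\alpha+m\bu+\sum_{i<j}\beta_i-\sum_{i\le j}\alpha_i=\beta+m\bu+\sum_{i>j}\alpha_i-\sum_{i\ge j}\beta_i .\]
A symbol of level $>\ell_j$ occurs in no $\alpha_i$ with $i\le j$. A symbol of level $\le\ell_j$ occurs in no $\beta_i$ with $i\ge j$. So, by one of the two expressions, every symbol has a nonnegative coefficient in $\delta_j$. That is, $\delta_j\in D$. Now
\[\alpha+m\bu=\delta_1+\alpha_1,\qquad\delta_j+\beta_j=\delta_{j+1}+\alpha_{j+1},\qquad\delta_k+\beta_k=\beta+m\bu .\]
Applying $\nu$ gives $\nu\alpha+mu\le\nu\beta+mu$. If $c\prec\nu\alpha$, then $c+mu\prec\nu\beta+mu$, and (U2) gives $c\prec\nu\beta$.

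\smallskip\noindent\textbf{Step 2.} \emph{The relation $\prec$ on $G$.}

Let $\tau$ be the endomorphism of $\tilde G$ that fixes $\bu$ and raises every level by one. It sends rules to rules, so it preserves the preorder. Also $\alpha\le\tau\alpha$ for $\alpha\in D$. Define $g\prec h$ if there are $\alpha,\beta\in D$ and $m\in\No$ such that
\[g+m\bu\le\alpha,\qquad\tau\alpha\le\beta\le h+m\bu,\qquad\nu\alpha\prec\nu\beta .\]
This relation satisfies (A1)--(A3), and $\pm\bu\prec\pm\bu$. Note that
\begin{equation}\label{shift}
g\prec h\quad\Longrightarrow\quad\tau g\le h .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The embedding.}

If $(a_n)$ is a chain in $W$, then $([a_n,2n])$ is a chain in $G^+$. If $a_n\le b_m$ for a second chain, then $[a_n,2n]\le[b_l,2l]$ for large $l$. Conversely, $[a_{n+1},2n+2]\le[b_m,2m]$ implies $a_n\prec b_m$, by Step~1. So we get an order embedding $\Ch(W)\to\Ch(G^+)$. It is additive because of the rules
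\[\begin{array}{c}
[a_n,2n]+[b_n,2n]\le[a_{n+1}+b_{n+1},2n+2],\\[2pt]
[a_n+b_n,2n]\le[a_{n+1},2n+2]+[b_{n+1},2n+2].
\end{array}\]
It sends $u$ to $\bu$, since $[u,n]\le\bu\le[u,n]$.

\smallskip\noindent\textbf{Step 4.} \emph{The embedding is onto.}

Let $(g_k)$ be a chain in $G^+$, and let $\alpha_k,\beta_k,m_k$ witness $g_k\prec g_{k+1}$. As $g_k\ge0$, we have $m_k\bu\le\alpha_k$. Step~1 gives $m_ku\prec\nu\alpha_k$, so $\nu\alpha_k\equiv a_k+m_ku$ for some $a_k\in W$. Next,
\[\nu\alpha_k+m_{k+1}u\prec\nu\beta_k+m_{k+1}u,\qquad\beta_k+m_{k+1}\bu\le\alpha_{k+1}+m_k\bu .\]
By Step~1 and (U2), $a_k\prec a_{k+1}$. We compare the image of the chain $(a_k)$ with $(g_k)$.

For large $n$, the pair $(\alpha_k,[a_n,2n]+m_k\bu)$ is a rule. Hence $g_k\le[a_n,2n]$. In the other direction, let $N=2k$. All levels in $\tau^N\alpha_k$ exceed $2k$, so $([a_k,2k]+m_k\bu,\tau^N\alpha_k)$ is a rule. Using (\ref{shift}) we get
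\[[a_k,2k]\le\tau^N\alpha_k-m_k\bu\le\tau^{N-1}g_{k+1}\le g_{k+N}.\]
So the two chains are equivalent.

\smallskip\noindent\textbf{Step 5.} \emph{Proof of (ii).}

Let $u=0$, so that $\bu=0$ in $G$. If $g\prec h$, then $g\le\alpha\le h$ for some $\alpha\in D$, and in particular $h\ge0$.

Let $g_{k+1}\prec g_k$ for all $k$. Choose $\alpha_k\in D$ with $g_{k+1}\le\alpha_k\le g_k$, and let $N$ bound the levels in $\alpha_1$. Let $\pi$ be the endomorphism of $\tilde G$ that kills $\bu$ and the symbols of level at most $N$, and fixes the other symbols. It sends rules to rules. Indeed, for a rule $(\alpha,\beta)$, either $\pi\alpha=0$, or all levels in $\beta$ exceed $N$ and then $\nu\pi\alpha\le\nu\alpha\le\nu\beta=\nu\pi\beta$. So $\pi$ preserves the preorder.

For $k\ge N+2$, (\ref{shift}) gives $\tau^{k-2}\alpha_k\le g_2\le\alpha_1$. Applying $\pi$, we get $\tau^{k-2}\alpha_k\le0$. Hence $0\le g_{k+1}\le\alpha_k\le\tau^{k-2}\alpha_k\le0$.
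\end{Proof}

\begin{Proofof}{Theorem~\ref{main}}
The implication $(1)\Rightarrow(2)$ is Proposition~\ref{levels}(i); note that $\bu\ne0$ because $u\ne0$ in $S$. The implication $(2)\Rightarrow(3)$ is Theorem~\ref{realization}, and $(3)\Rightarrow(4)$ is clear. Finally, $(4)\Rightarrow(1)$ follows from Propositions~\ref{cuntz}, \ref{iso} and \ref{necessary}.
\end{Proofof}

\section{Some consequences and examples}\label{final}

For abstract Cuntz semigroups, the condition in Theorem~\ref{main} can be read off from the monoid itself.

\begin{Cor}\label{cu}
Let $S$ be an abstract Cuntz semigroup, and let $0\ne u\in S$. There is a ring $R$ of stable rank one with $(V^*(R),\langle R\rangle)\cong(S,u)$ if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $u\ll u$, and $\sup_nnu$ is the largest element of $S$;
\item[(ii)] $s\mapsto s+u$ is an order isomorphism from $S$ onto $\{s\in S\mid s\ge u\}$.
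\end{itemize}
\end{Cor}

\begin{Proof}
Both conditions hold in $\Ch(G^+)$ for an approximation group with unit $u$, so they are necessary. Conversely, let $W$ be the set of elements of $S$ that lie below a multiple of $u$, with the relation $\ll$. By (i), $\Ch(W)\cong S$. Conditions (U1) and (U3) are given. For (U2), let $a+u\ll b+u$, and write $b=\sup b_n$ with $b_n\ll b_{n+1}$. Then $a+u\le b_n+u$ for some $n$, so $a\le b_n\ll b$. Now apply Theorem~\ref{main}.
\end{Proof}

Next we show that every chain monoid appears once the class of the ring is adjoined freely. For a chain monoid $S$, put
\[S^\sharp=(\No\times S)\cup\{\infty\}.\]
The addition is componentwise and the order is lexicographic. The element $\infty$ is absorbing and is the largest element.

Herbera and P\v r\'\i hoda \cite{HP,HP2}, answering a question of Fuller and Shutters, found a ring whose projective modules are all free on one side but not on the other. The next theorem shows that the two sides can be chosen independently.

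\begin{Th}\label{twosided}
Let $S_1$ and $S_2$ be chain monoids. There is an $F$-algebra $R$ of stable rank one such that
\[V^*(R_R)\cong S_1^\sharp,\qquad V^*({}_RR)\cong S_2^\sharp,\]
with $\langle R\rangle$ corresponding to $(1,0)$ on both sides. All finitely generated projective $R$-modules are free.
\end{Th}

\begin{Proof}
Apply Proposition~\ref{levels} with $u=0$. We obtain approximation groups $G_1,G_2$ that satisfy (ii), with $\Ch(G_i^+)\cong S_i$. Let $G=\Z\times G_1\times G_2$. Declare $(n,g,h)\ge0$ if $n>0$, or if $n=0$, $g\ge0$ and $h\ge0$. Declare $(n,g,h)\prec(n',g',h')$ if
\[n<n',\qquad\mbox{or}\qquad n=n',\quad g\prec g',\quad h\prec^\circ h'.\]
This is an approximation group with unit $(1,0,0)$.

Let $(n_k,g_k,h_k)$ be a chain in $G^+$. The chains with $n_k\to\infty$ form a single class, which is the largest one. Otherwise we may assume that $n_k=n$ for all $k$. Then $-h_{k+1}\prec-h_k$, so $h_k=0$ for large $k$. Also $g_k\prec g_{k+1}$, so $g_k\ge0$ for $k\ge2$. The class of the chain is thus given by $n$ and by an arbitrary element of $\Ch(G_1^+)$. Hence $\Ch(G^+,\prec)\cong S_1^\sharp$.

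Passing to the opposite relation exchanges the roles of $G_1$ and $G_2$. So $\Ch(G^+,\prec^\circ)\cong S_2^\sharp$, and Theorem~\ref{realization} gives $R$. The last statement holds because the only summands of $(n,0)$ are the elements $(k,0)$.
\end{Proof}

\begin{Cor}\label{range}
A partially ordered monoid $S$ is the Cuntz semigroup of a ring, not necessarily unital, if and only if it is a chain monoid. In that case $S\cong\Cs(I)=V^*(I)$ for an ideal $I$ of an $F$-algebra of stable rank one. In particular, this holds for every abstract Cuntz semigroup, and so for the Cuntz semigroup of every $C^*$-algebra.
\end{Cor}

\begin{Proof}
Necessity was noted in Remark~\ref{nonunital}. Conversely, take $R$ as in Theorem~\ref{twosided}, with $S_1=S$. Let $I$ be the sum of the trace ideals of the right modules with classes $(0,s)$. No finite direct sum of these modules maps onto $R$, so $I\ne R$. Every other countably generated projective module has $R$ as a direct summand. Hence $P=PI$ if and only if $\langle P\rangle\in\{0\}\times S$. The result follows from Remark~\ref{nonunital}.
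\end{Proof}

\begin{Exs}\label{examples}{\rm
In each example $R$ is the algebra given by Theorem~\ref{twosided} for $S_1=S$ and $S_2=0$. So $R$ has stable rank one, and all its projective left modules are free.

(i) Let $S=[0,\infty]$. There are pairwise nonisomorphic projective right modules $P_r$, for $r\in[0,\infty]$, with $P_r\oplus P_s\cong P_{r+s}$. Every countably generated projective right module is either free or isomorphic to $R^n\oplus P_r$, with $n$ and $r$ unique.

(ii) Any finite positively ordered monoid $S$ is a chain monoid: take $\prec$ to be its order. For instance, let $S=\{0,1,\dots,n\}$ with truncated addition. We get a projective module $P$ such that $0,P,\dots,P^n$ are pairwise nonisomorphic and $P^n\cong P^{n+1}$. Up to isomorphism, these are the only countably generated projective right modules that are not generators.

(iii) Let $W=\No^{(\N)}$ with the componentwise order. Set $a\prec b$ if $a=0$, or if $a\le b$ and the support of $b$ has a larger maximum than the support of $a$. Then $S=\Ch(W)$ consists of $0$ and of the elements of $(\No\cup\{\infty\})^{\N}$ with infinite support.

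Let $0\ne s'\le s$ in $S$. Choose $j_1<j_2<\cdots$ in the support of $s'$, leaving out infinitely many of its elements. Let $s_k$ be obtained from $s$ by replacing the entries at $j_k,j_{k+1},\dots$ by zero. The $s_k$ form an increasing sequence in $S$ with supremum $s$, and none of them lies above $s'$. So $s'\ll s$ holds only for $s'=0$. Therefore $\Cs(R)\cong S^\sharp$ is not an abstract Cuntz semigroup. The question left open in \cite{AABPV} thus has a negative answer, even for unital algebras of stable rank one.}
\end{Exs}

Two problems are not settled by these results. Without stable rank one the map $V^*(R)\to\Cs(R)$ need not be injective, and we do not describe its fibers. We also do not know which pairs $(\Cs(R),\langle R\rangle)$ occur when $\langle R\rangle$ is not cancellable. Lemma~\ref{invariance} controls zero products only up to adding identity matrices, so that case needs a finer argument.

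\renewcommand{\baselinestretch}{1}
\end{document}
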